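\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Universality of the non-Hermitian Marchenko-Pastur law]{Universality of the non-Hermitian Marchenko-Pastur distribution: from finite variance to sparse matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=X_1X_2^*$, where $X_1$ and $X_2$ are $N\times(N+\nu)$ random matrices whose corresponding entries form independent pairs with correlation $\tau\in[0,1]$. For complex Gaussian entries, Akemann, Byun and Kang showed that the eigenvalues of $X$ fill a shifted ellipse with an explicit density, and they conjectured that this law is universal. We prove the conjecture, with almost sure convergence, for every $\tau$ and every finite limit of $\nu/N$. The pairs may have any joint distribution with finite variance, discrete or not. The result extends to triangular arrays that satisfy Lindeberg's condition up to a logarithmic factor, and thus to matrices with polylogarithmically many non-zero entries per row. The main step is a lower bound on the least singular value of $X-z$. It uses the fact that, for most $z$, one small bilinear form in the resolvent forces many others to be small.
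\end{abstract}

\maketitle

\section{Introduction and Discussion of Main Results}\label{Intro}

This article concerns the eigenvalues of a product of two correlated rectangular random matrices with non-Gaussian entries. Such a product connects two classical laws, the Marchenko-Pastur law \cite{MP} and, after taking a square root, the circular law \cite{TV}. Both hold as soon as the entries have finite variance. Our aim is to prove the same for the whole family of laws between them.

The Gaussian version of the product was introduced as a model for the Dirac operator of QCD at non-zero chemical potential \cite{Osborn}, and it has been used in the analysis of time series \cite{KS}. In statistics the product is the sample cross-covariance matrix \cite{BBD}, and there the restriction to complex Gaussian data is unnatural.

The model is defined as follows. Let $n=N+\nu$, where $\nu\ge0$ and $\nu/N\to\alpha\in[0,\infty)$. Let $(\xi_{ik},\eta_{ik})$, $i\le N$, $k\le n$, be independent pairs of complex random variables with
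\begin{equation}\label{moments}
\E\,\xi_{ik}=\E\,\eta_{ik}=0,\qquad \E|\xi_{ik}|^2=\E|\eta_{ik}|^2=1,\qquad \E\,\xi_{ik}\bar\eta_{ik}=\tau\in[0,1].
\end{equation}
We put
\[
X_1:=\frac{1}{\sqrt N}(\xi_{ik}),\qquad X_2:=\frac{1}{\sqrt N}(\eta_{ik}),\qquad X:=X_1X_2^*,
\]
and write $\widehat\mu_N$ for the empirical measure of the $N$ eigenvalues of $X$. Nothing is lost by taking $\tau\ge0$ and $\nu\ge0$: a phase in $X_2$ rotates the spectrum, and $X_1X_2^*$ and $X_2^*X_1$ have the same non-zero eigenvalues. The basic example is
\begin{equation}\label{PQ}
X_{1}=\sqrt{1+\tau}\,P+\sqrt{1-\tau}\,Q,\qquad X_{2}=\sqrt{1+\tau}\,P-\sqrt{1-\tau}\,Q,
\end{equation}
where $P,Q$ are independent and have i.i.d.\ centred entries with $\E|P_{11}|^2=\E|Q_{11}|^2=1/(2N)$.

Let $dA(\zeta)=d^2\zeta/\pi$. For $\tau<1$ define the probability measure
\[
d\widehat\mu(\zeta):=\frac{1}{1-\tau^2}\,\frac{\one_{\widehat S_\alpha}(\zeta)}{\sqrt{4|\zeta|^2+(1-\tau^2)^2\alpha^2}}\,dA(\zeta),
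\]
where
\[
\widehat S_\alpha:=\Big\{x+iy:\Big(\frac{x-\tau(2+\alpha)}{1+\tau^2}\Big)^2+\Big(\frac{y}{1-\tau^2}\Big)^2\le1+\alpha\Big\}.
\]
For $\tau=1$ let $\widehat\mu$ be the Marchenko-Pastur law, with density $\sqrt{(\lambda_+-x)(x-\lambda_-)}/(2\pi x)$ between the points $\lambda_\pm=(\sqrt{1+\alpha}\pm1)^2$.

Suppose that the real and imaginary parts of all entries of $P,Q$ are independent Gaussian variables of variance $1/(4N)$. Then
\begin{equation}\label{Gauss}
\E\int f\,d\widehat\mu_N\to\int f\,d\widehat\mu\qquad\text{for every bounded continuous }f.
\end{equation}
For $\tau<1$ this is the main theorem of Akemann, Byun and Kang \cite[Theorem 1]{ABK}, and for $\tau=1$ it is \cite{MP}. The proof in \cite{ABK} relies on the exact joint density of the eigenvalues. Its authors conjectured that the limit is the same for general i.i.d.\ entries of $P$ and $Q$. Our first result proves this, and it does not need the structure \eqref{PQ}.

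\begin{thm}\label{Thm_iid}
Let the pairs $(\xi_{ik},\eta_{ik})$ be independent copies of a fixed pair satisfying \eqref{moments}. Then, almost surely, $\widehat\mu_N$ converges weakly to $\widehat\mu$.
\end{thm}

No density and no moment beyond the second is assumed. The entries may be real, and $\eta_{ik}$ may be a function of $\xi_{ik}$, as happens in \eqref{PQ} for random signs. Here and below, almost sure convergence holds for any coupling of the matrices of different sizes.

The closest earlier results concern square matrices. For independent square factors see \cite{GT,OS}. For correlated factors and $\nu=0$, the thesis of Kafetzopoulos \cite{Kaf} treats \eqref{PQ} when the entries have bounded densities, and it goes down to local scales. Han \cite{Han} proved convergence to the Brown measure for polynomials in i.i.d.\ matrices and their adjoints, assuming bounded densities and a finite $(2+\eps)$-th moment. For square $P,Q$ the matrix $X$ is such a polynomial. Han and Song \cite{HS} proved an elliptic law for doubly stochastic variance profiles, for pairs with bounded densities and a finite mixed fourth moment. The Dirac matrix below has such a profile when $\nu=0$. Discrete pairs are allowed in the elliptic law of Nguyen and O'Rourke \cite{NO}, which does not cover matrices with vanishing blocks. To our knowledge, for $0<\tau<1$ the conjecture was open for $\alpha>0$, and for discrete entries even when $\nu=0$.

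\medskip
The theorem carries over to the Dirac matrix
\[
\mathcal D:=\begin{pmatrix}0&X_1\\X_2^*&0\end{pmatrix}.
\]
In particular, the splitting of its droplet at $\tau_c=1/\sqrt{1+\alpha}$, found in \cite{ABK}, is universal.

\begin{cor}\label{Cor_Dirac}
Let $\tau<1$. Under the assumptions of Theorem~\ref{Thm_iid}, or of Theorem~\ref{Thm_array} below, the empirical measure of the eigenvalues of $\mathcal D$ converges weakly, almost surely, to
\[
\frac{\alpha}{2+\alpha}\,\delta_0+\frac{2}{2+\alpha}\,\frac{1}{1-\tau^2}\,\frac{2|\zeta|^2\,\one_{\widehat S_\alpha}(\zeta^2)}{\sqrt{4|\zeta|^4+(1-\tau^2)^2\alpha^2}}\,dA(\zeta).
\]
\end{cor}

In the Hermitian case the Marchenko-Pastur law holds for triangular arrays under Lindeberg's condition, see \cite[Chapter 3]{BS}. Our second result reaches this condition up to a logarithmic factor. It contains Theorem~\ref{Thm_iid}.

\begin{thm}\label{Thm_array}
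Let the laws of the independent pairs $(\xi_{ik},\eta_{ik})$ depend on $i,k$ and $N$. Assume \eqref{moments}, assume that $\E\,\xi_{ik}\eta_{ik}=\kappa$ for a constant $\kappa$, and assume that $W_{ik}:=|\xi_{ik}|^2+|\eta_{ik}|^2$ satisfies
\begin{equation}\label{Lindeberg}
\gamma_N:=\max_{i,k}\E\Big[W_{ik}\,\one\Big\{W_{ik}>\frac{N}{(\log N)^{10}}\Big\}\Big]\to0 .
\end{equation}
Then, almost surely, $\widehat\mu_N$ converges weakly to $\widehat\mu$.
\end{thm}

For example, start from the pairs in Theorem~\ref{Thm_iid}. Keep each pair with probability $p$, multiplying it by $p^{-1/2}$, and set it to zero otherwise. Then \eqref{Lindeberg} holds whenever $Np/(\log N)^{10}\to\infty$.

In Section~\ref{Section_global} we derive Theorem~\ref{Thm_array} by Hermitisation, following the scheme of Tao and Vu \cite{TV}. The difficulty is the least singular value $s_N(X-z)$, which is where the density assumptions of \cite{Kaf,Han} are most natural. We prove the following bound in Section~\ref{Section_least}.

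\begin{thm}\label{Thm_least}
There is an absolute constant $C$ such that, under the assumptions of Theorem~\ref{Thm_array}, for every $\rho\ge1$ and all large $N$,
\[
\int_{|z|\le\rho}\Prob\Big[s_N(X-z)\le e^{-C(\log N)^3}\Big]\,dA(z)\le N^{-8}.
\]
\end{thm}

For discrete entries, summable bounds of this kind are usually obtained from inverse Littlewood-Offord theorems, as in \cite{NO}. Our proof uses the average over $z$ instead.

\begin{rem}
The threshold in \eqref{Lindeberg} cannot be raised to $cN$ for any $c>0$. To see this, take bounded pairs in the sparse example and $p=d/N$, with $d$ a large constant. Then $W_{ik}\le cN$, but a positive proportion of the rows of $X_1$ vanish, whereas $\widehat\mu$ has no atom at the origin. We have not been able to remove the logarithm. The sparse circular law \cite{RT,SSS} suggests that a threshold $o(N)$ is enough for convergence in probability. We also do not address the universality of the local statistics found in \cite{ABK}.
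\end{rem}

\section{Preliminaries}\label{Prelim}

From now on the assumptions of Theorem~\ref{Thm_array} are in force, $N$ is large, and
\[
K:=\sqrt N/(\log N)^5 .
\]
The constants $c,C>0$ may depend on $\alpha$ and $\kappa$ and may change from line to line. We write $s_1(B)\ge s_2(B)\ge\cdots$ for the singular values of a matrix $B$, $\|\cdot\|$ for the Euclidean and operator norms, and $\Pi_E$ for the orthogonal projection onto a subspace $E$. Let $x_k,y_k$ be the columns of $X_1,X_2$, so that
\[
X=\sum_{k=1}^n x_ky_k^*,\qquad\text{and put}\quad X^{(k)}:=X-x_ky_k^* .
\]
The matrix $X^{(k)}$ is independent of $(x_k,y_k)$. We shall use the interlacing inequality $s_{j+1}(B+xy^*)\le s_j(B)$.

We call a finite family of independent centred random vectors $\omega_i\in\C^d$, $d\le2$, \emph{admissible} if
\[
\E\,\omega_i\omega_i^*\ge c_0I,\qquad \E\big[\|\omega_i\|^2\,\one\{\|\omega_i\|>K\}\big]\le\gamma_N .
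\]
A row or column of $(\xi_{ik})$, of $(\eta_{ik})$, or of their conjugates is admissible with $c_0=1$. If $|\kappa|<1$, a column of the pairs $(\xi_{ik},\bar\eta_{ik})$ is admissible with $c_0=1-|\kappa|$. Since $\gamma_N\to0$, an admissible family satisfies, uniformly in $i$,
\begin{equation}\label{trunc}
\Prob[\|\omega_i\|>K]=o(1),\qquad \operatorname{Cov}\big(\omega_i\,\big|\,\|\omega_i\|\le K\big)\ge\tfrac12c_0I .
\end{equation}

We need two small ball estimates. The first is a version of the distance estimate in \cite[Section 5]{TV}.

\begin{lem}\label{Lem_ball}
Let $\omega=(\omega_i)$ be an admissible family of scalars, and let $H$ be a matrix with $s_r(H)\ge\sigma>0$. Then for every vector $w$,
\[
\Prob\big[\|H\omega-w\|\le c\,\sigma\sqrt r\,\big]\le Ce^{-cr/K^2}.
\]
\end{lem}

\begin{proof}
By the singular value decomposition, $\|H\omega-w\|\ge\sigma Z$, where $Z=\|\Pi\omega-w'\|$, $\Pi$ is an orthogonal projection of rank $r$, and $w'$ is deterministic. Let $S=\{i:|\omega_i|>K\}$. The numbers $\Pi_{ii}$ lie in $[0,1]$ and sum to $r$, so \eqref{trunc} gives $\E\exp(\sum_{i\in S}\Pi_{ii})\le e^{r/4}$. Thus $\sum_{i\notin S}\Pi_{ii}\ge r/2$, except with probability $e^{-r/4}$.

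Condition on such a set $S$ and on $(\omega_i)_{i\in S}$. Then $\E Z^2\ge c_0r/4$ by \eqref{trunc}. Moreover, $Z$ is a convex $1$-Lipschitz function of independent variables bounded by $K$. Talagrand's inequality \cite[Theorem 2.1.13]{Tao} states that such a function satisfies $\Prob[|Z-\operatorname{med}Z|\ge uK]\le Ce^{-cu^2}$ for $u>0$. Hence $\operatorname{med}Z\ge\sqrt{c_0r}/2-CK$. The claim follows if $r/K^2$ exceeds a large constant, and otherwise it is trivial.
\end{proof}

The second estimate is useful when the rank is much smaller than $K^2$. It adapts Odlyzko's argument \cite{Odl}.

\begin{lem}\label{Lem_robust}
Let $(\omega_i)$ be an admissible family in $\C^d$, and let $\delta_i$ be independent Bernoulli variables with mean $\beta\in(0,1]$, independent of $(\omega_i)$. Let $H_i:\C^d\to\C^\ell$ be linear maps, let $\sigma>0$, and let $p\ge m\ge1$ be integers. Suppose that for every subspace $E\subset\C^\ell$ with $\dim E<m$, at least $p$ indices satisfy $\|\Pi_{E^\perp}H_i\|\ge\sigma$. Then for every $w\in\C^\ell$, which may depend on $(\delta_i)$,
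\[
\Prob\Big[\Big\|\sum_i\delta_iH_i\omega_i-w\Big\|\ge c\,\sigma\Big]\ge(1-2^{-m})\Big(1-e^{-c\beta\lfloor p/m\rfloor/K^2}\Big)^m .
\]
\end{lem}

\begin{proof}
Generate $\omega_i$ by drawing two independent copies $\omega_i^0,\omega_i^1$ and choosing one with a fair coin. Let $h$ be a linear functional of norm one. Given that both copies are bounded by $K$, the variable $|h(\omega_i^1-\omega_i^0)|^2$ is at most $4K^2$ and has mean at least $c_0$, by \eqref{trunc}. So it exceeds $c_0/2$ with probability at least $c/K^2$. Put $g_i=\delta_iH_i(\omega_i^1-\omega_i^0)$ and $c_1=\sqrt{c_0/2}$. It follows that
\begin{equation}\label{active}
\Prob[\dist(g_i,E)\ge c_1\sigma]\ge c\beta/K^2\qquad\text{whenever }\|\Pi_{E^\perp}H_i\|\ge\sigma .
\end{equation}

We select indices $i_1,\dots,i_m$ in $m$ rounds. In round $j$, let $E$ be the span of $g_{i_1},\dots,g_{i_{j-1}}$. Reveal $(\delta_i,\omega_i^0,\omega_i^1)$ for $\lfloor p/m\rfloor$ indices that have not been examined before and satisfy $\|\Pi_{E^\perp}H_i\|\ge\sigma$. There are enough of them by hypothesis. The round succeeds if one of them has $\dist(g_i,E)\ge c_1\sigma$, and we call that index $i_j$. By \eqref{active}, all rounds succeed with probability at least $(1-e^{-c\beta\lfloor p/m\rfloor/K^2})^m$.

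On this event, condition on everything except the coins with indices $i_1,\dots,i_m$. The $2^m$ resulting values of the sum are at mutual distance at least $c_1\sigma$, as one sees from the last round in which two outcomes differ. At most one of them lies at distance less than $c_1\sigma/2$ from $w$.
\end{proof}

\section{Global statistics}\label{Section_global}

\subsection{The regularised potentials}
For an $N\times N$ matrix $B$ and $\eps>0$ put
\[
\Phi_\eps(B):=\frac1{2N}\log\det(B^*B+\eps^2).
\]
Let $\widetilde X$ be the Gaussian matrix in \eqref{Gauss}, with the same $N,\nu,\tau$ and independent of $X$. It satisfies the assumptions of Theorem~\ref{Thm_array} with $\kappa=0$. We compare $X$ with $\widetilde X$ one column at a time, as is done for sample covariance matrices in \cite{Yas}.

\begin{lem}\label{Lem_reg}
For fixed $z\in\C$ and $\eps>0$, almost surely, $\Phi_\eps(X-z)-\E\,\Phi_\eps(\widetilde X-z)\to0$. Moreover, $\sup_N\Phi_1(X)<\infty$ almost surely.
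\end{lem}

\begin{proof}
For vectors $x,y$ define $\varrho$ by $\log\varrho=2N(\Phi_\eps(B+xy^*)-\Phi_\eps(B))$. We have
\[
\det(B^*B+\eps^2)=\det\begin{pmatrix}\eps&B\\-B^*&\eps\end{pmatrix},
\]
and adding $xy^*$ to $B$ changes the block matrix by rank two. The formula for the determinant of a finite rank perturbation gives
\[
\varrho=|1+y^*T_0x|^2+(x^*T_1x)(y^*T_2y),
\]
where $T_0=(B^*B+\eps^2)^{-1}B^*$, $T_1=\eps(BB^*+\eps^2)^{-1}$ and $T_2=\eps(B^*B+\eps^2)^{-1}$. These matrices have norm at most $1/\eps$. Using this also with the roles of $B$ and $B+xy^*$ exchanged, we find
\begin{equation}\label{increment}
|\log\varrho|\le2\log\big(1+2\|x\|\|y\|/\eps\big).
\end{equation}

For $(x,y)=(x_k,y_k)$ the right-hand side has bounded moments of every order, because $\E\|x_k\|\|y_k\|\le1$. Expose the pairs of columns one by one. By \eqref{increment} with $B=X^{(k)}-z$, the martingale differences of $\Phi_\eps(X-z)$ are $O(1/N)$ in $L^4$. Burkholder's inequality gives $\E|\Phi_\eps(X-z)-\E\,\Phi_\eps(X-z)|^4=O(N^{-2})$, so this difference tends to zero almost surely. Summing \eqref{increment} over the columns shows that $\E\,\Phi_1(X)=O(1)$, which proves the second assertion.

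It remains to compare expectations. Let $T$ be deterministic with $\|T\|\le1$. By independence and centring, the off-diagonal part of $y_k^*Tx_k$ has second moment at most $2\|T\|_{\rm HS}^2/N^2\le2/N$. In the diagonal part we truncate on the events $\{W_{ik}\le K^2\}$. This gives
\[
\E\Big|y_k^*Tx_k-\frac\tau N\tr T\Big|\le\sqrt{2/N}+K/\sqrt N+2\gamma_N=o(1).
\]
The same holds for $x_k^*Tx_k$ and $y_k^*Ty_k$, with $1$ in place of $\tau$. Therefore $\varrho-\varrho_0(B)\to0$ in probability, uniformly in $B$ and $k$, where
\[
\varrho_0(B):=\Big|1+\frac\tau N\tr T_0\Big|^2+\frac{\tr T_1\,\tr T_2}{N^2}.
\]
Since $\|x_k\|,\|y_k\|\to1$ in probability, \eqref{increment} shows that $\varrho_0(B)$ stays bounded away from $0$ and $\infty$. It also shows that $\log\varrho$ is bounded in $L^2$. Hence $\E\log\varrho=\log\varrho_0(B)+o(1)$, uniformly in $B$ and $k$.

This applies equally to the Gaussian columns, with the same $\varrho_0$. Replacing one pair of columns by a Gaussian pair therefore changes $\E\,\Phi_\eps$ by $o(1/N)$, and there are $n=O(N)$ pairs.
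\end{proof}

\subsection{The intermediate singular values}
In the next lemma the constants do not depend on $z$.

\begin{lem}\label{Lem_inter}
For every $z\in\C$ and every integer $4\le r<N$,
\[
\Prob\big[s_{N-r}(X-z)\le c\,(r/N)^2\big]\le CNe^{-cr/K^2}.
\]
\end{lem}

\begin{proof}
Put $q=\lfloor r/4\rfloor$. We use Lemma~\ref{Lem_ball} at most $N+n$ times and work outside the exceptional events.

Let $Y$ consist of the first $N-q$ rows of $X_1$. Each row of $Y$ is independent of the span of the others, which has codimension at least $q$ in $\C^n$. So its distance $d_i$ from that span is at least $c\sqrt{q/N}$. The identity $\sum_js_j(Y)^{-2}=\sum_id_i^{-2}$, see \cite[Lemma A.4]{TV}, gives $q\,s_{N-2q+1}(Y)^{-2}\le CN^2/q$. Thus
\begin{equation}\label{X1 sing}
s_{N-2q+1}(X_1)\ge cq/N .
\end{equation}

Let $\sigma=s_{N-4q+1}(X-z)$. Let $U$ be spanned by the left singular vectors of $X-z$ for its $4q$ smallest singular values. Let $V_k$ be spanned by the right singular vectors of $X^{(k)}-z$ for its $4q-1$ smallest singular values, which are at most $\sigma$ by interlacing. For unit vectors $u\in U$ and $v\in V_k$,
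\[
|u^*x_k|\,|y_k^*v|\le|u^*(X-z)v|+|u^*(X^{(k)}-z)v|\le2\sigma .
\]
Since $V_k$ is independent of $y_k$, we have $\|\Pi_{V_k}y_k\|\ge c\sqrt{q/N}$. Hence $\|\Pi_Ux_k\|^2\le C\sigma^2N/q$ for every $k$. Summing over $k$ and using \eqref{X1 sing}, we obtain
\[
C\sigma^2\frac{N^2}{q}\ge\tr(\Pi_UX_1X_1^*)\ge\sum_{j>N-4q}s_j(X_1)^2\ge c\,\frac{q^3}{N^2}.
\]
Therefore $s_{N-r}(X-z)\ge\sigma\ge c(q/N)^2$.
\end{proof}

\subsection{Universality of the limiting law}
We now deduce the main results from Theorem~\ref{Thm_least}.

\begin{proof}[Proof of Theorems~\ref{Thm_iid} and \ref{Thm_array}]
A fixed pair with finite variance satisfies \eqref{Lindeberg}, so it suffices to prove Theorem~\ref{Thm_array}. Put $U_N(z)=N^{-1}\log|\det(X-z)|$, and define $\widetilde U_N$ and $\widetilde\mu_N$ from $\widetilde X$ as $U_N$ and $\widehat\mu_N$ are defined from $X$.

\medskip\noindent\textit{Step 1.} We compare the potentials pointwise. By Theorem~\ref{Thm_least}, the probabilities appearing there are summable in $N$ for almost every $z$. Fix such a $z$, and let $r=\lceil N/(\log N)^8\rceil$, so that $r/K^2\ge(\log N)^2$. By Lemma~\ref{Lem_inter} and the Borel-Cantelli lemma, almost surely for all large $N$,
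\[
s_N(X-z)\ge e^{-C(\log N)^3},\qquad s_{N-j}(X-z)\ge c\,(j/N)^2\quad(r\le j<N).
\]
Then, for $0<\eps\le1$,
\begin{align*}
0\le\Phi_\eps(X-z)-U_N(z)&=\frac1{2N}\sum_j\log\Big(1+\frac{\eps^2}{s_j(X-z)^2}\Big)\\
&\le\frac{Cr(\log N)^3}{N}+\int_0^1\log\Big(1+\frac{C\eps^2}{u^4}\Big)\,du\le o(1)+C\sqrt\eps .
\end{align*}
The same holds for $\widetilde X$. We apply Lemma~\ref{Lem_reg} to both matrices and let $\eps\to0$ along a sequence. By Fubini's theorem, almost surely, $U_N(z)-\widetilde U_N(z)\to0$ for almost every $z$.

\medskip\noindent\textit{Step 2.} We pass to the measures. On a fixed disc, the $L^2$ norm of $z\mapsto\log|z-\lambda|$ is $O(1+\log^+|\lambda|)$. By Weyl's inequality,
\[
\int\log^+|\lambda|\,d\widehat\mu_N(\lambda)\le\frac1N\sum_j\log^+s_j(X)\le\Phi_1(X).
\]
So by Lemma~\ref{Lem_reg} the functions $U_N$ and $\widetilde U_N$ are almost surely bounded in $L^2_{\rm loc}$. Together with Step 1, this gives $U_N-\widetilde U_N\to0$ in $L^1_{\rm loc}$. Taking Laplacians, we find that for every smooth compactly supported $f$,
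\[
\int f\,d\widehat\mu_N-\int f\,d\widetilde\mu_N\to0\qquad\text{almost surely}.
\]
We average over the independent matrices $\widetilde X$, using bounded convergence, and apply \eqref{Gauss}. This yields $\int f\,d\widehat\mu_N\to\int f\,d\widehat\mu$ almost surely. A countable dense family of test functions gives vague convergence, which is weak convergence because $\widehat\mu$ is a probability measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_Dirac}]
We have $\det(\zeta-\mathcal D)=\zeta^\nu\det(\zeta^2-X)$. If $f$ is bounded and continuous, so is $\zeta\mapsto f(\sqrt\zeta)+f(-\sqrt\zeta)$. Apply Theorem~\ref{Thm_array} to this function and change variables.
\end{proof}

\section{The least singular value}\label{Section_least}

\subsection{Heuristic considerations}
This subsection explains the idea and is not part of the proof. Let $G=(X^{(k)}-z)^{-1}$. The matrix $X-z$ is singular when $1+y_k^*Gx_k$ vanishes, and we must show that this number is rarely small compared with $\|G\|$. For discrete entries, one scalar condition may well hold with a probability that is not summable in $N$.

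However, $1+y_k^*Gx_k$ is a rational function of $z$ of degree at most $N$. If it is very small at a typical point, then so are its Taylor coefficients $y_k^*G^jx_k$, $j\ge2$. In this way one condition becomes many. Decoupling, as in \cite{CTV}, makes the conditions linear, with coefficient vectors $Ga,G^2a,\dots$ for a random vector $a$. We shall show that these vectors are linearly independent and spread over many coordinates. Lemma~\ref{Lem_robust} then gains a factor $1/2$ as many times as we need.

\subsection{Typical shifts and chains of vectors}
Throughout this section,
\begin{gather*}
R:=N^{20},\qquad t:=\lceil\log_2N\rceil,\qquad m:=20t,\qquad\ell:=(t+1)m,\\
L:=\lceil N/(\log N)^3\rceil,\qquad r:=\lceil N/(\log N)^8\rceil .
\end{gather*}
An event is \emph{negligible} if its probability is $O(N^{-19})$. We fix $\rho\ge1$ and let $z$ be uniformly distributed on the disc $|z|\le\rho$, independently of all other variables.

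\begin{lem}\label{Lem_generic}
Let $\phi$ be a ratio of two polynomials of degree at most $N$. Except with probability $128N^3/R^2$, we have $|\phi^{(j)}(z)|/j!\le R^j|\phi(z)|$ for all $j\ge0$.
\end{lem}

\begin{proof}
We may assume $\phi\not\equiv0$. Except with the stated probability, $z$ is at distance at least $8N/R$ from the at most $2N$ zeros and poles of $\phi$. Then for $|\zeta-z|\le2/R$,
\[
|\phi(\zeta)|\le\Big(\frac{1+1/(4N)}{1-1/(4N)}\Big)^N|\phi(z)|\le2|\phi(z)|,
\]
and Cauchy's estimates apply.
\end{proof}

We call an $N\times N$ matrix $M$ \emph{regular} if it has the following three properties.
\begin{enumerate}
\item[(R1)] $\|M\|\le R/2$.
\item[(R2)] $s_{N-r-1}(M-\lambda)\ge1/R$ for all $\lambda\in\C$.
\item[(R3)] For every unit vector $w$ there is $0\le j\le t$ such that at least $L$ coordinates of $M^jw$ have modulus at least $R^{-4t}$. The same is true of $M^*$.
\end{enumerate}
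The proof of (R3) doubles the number of large coordinates at each step. Related arguments for sparse matrices appear in \cite{BR,SSS}.

\begin{lem}\label{Lem_regular}
For each $k$, the matrix $M=X^{(k)}$ is regular outside a negligible event.
\end{lem}

\begin{proof}
By Markov's inequality, outside a negligible event,
\begin{equation}\label{norm}
\sum_{l=1}^n\|x_l\|\|y_l\|\le R/2 .
\end{equation}
This gives (R1), and it gives (R2) for $|\lambda|>R$. For $|\lambda|\le R$ we apply Lemma~\ref{Lem_inter} at the $N^{O(1)}$ points of a $1/N$-net. Each application fails with probability $CNe^{-c(\log N)^2}$. Since singular values are $1$-Lipschitz in $\lambda$, we get $s_{N-r}(X-\lambda)\ge1/R$ on the whole disc, and (R2) follows by interlacing.

We prove (R3) for $M$. For $M^*$ one exchanges $\xi$ and $\eta$. Let $1\le p<L$ and $\theta>0$. Fix a vector $v$ whose support $S$ has at most $2p$ elements and which has at least $p$ coordinates of modulus at least $\theta/2$. We claim that, except with probability $2e^{-cp(\log N)^3}$,
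\begin{equation}\label{expand}
Mv\text{ has at least }2p\text{ coordinates of modulus at least }c\theta/N .
\end{equation}
The variables $y_l^*v$, $l\ne k$, are independent. By Lemma~\ref{Lem_robust} with $m=\beta=1$, each has modulus at least $c\theta/\sqrt N$ with probability at least
\[
c\min(1,p/K^2)\ge c\,p(\log N)^3/N .
\]
By Chernoff's bound at least $p$ of them are this large, except with probability $e^{-cp(\log N)^3}$. They depend only on the rows with index in $S$. Given those rows, the variables
\[
(Mv)_i=\frac1{\sqrt N}\sum_{l\ne k}\xi_{il}\,y_l^*v,\qquad i\notin S,
\]
are independent. A second application of Lemma~\ref{Lem_robust} and Chernoff's bound proves \eqref{expand}.

Put $\theta_i=R^{-3i-1}$. For $p=2^i<L$, let $\mathcal N_i$ be the set of vectors $v$ as above, with $\theta=\theta_i$, whose coordinates lie in $\theta_{i+1}(\mathbb Z+\sqrt{-1}\,\mathbb Z)$ and have modulus at most $2R^t$. Then $|\mathcal N_i|\le e^{Cp(\log N)^2}$. So outside a negligible event, \eqref{expand} holds for all $v\in\mathcal N_i$ and all such $i$.

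Assume this and (R1), and let $w$ be a unit vector. We show by induction on $i$ that some $M^jw$ with $j\le i$ has at least $2^i$ coordinates of modulus at least $\theta_i$. This is clear for $i=0$. Suppose it holds for $i$, with $p=2^i<L$. If the same vector $M^jw$ has $2p$ coordinates of modulus at least $\theta_{i+1}$, the step is complete. Otherwise, rounding its large coordinates and deleting the others gives $v\in\mathcal N_i$ with $\|M^jw-v\|\le\sqrt N\theta_{i+1}$. By \eqref{expand}, $M^{j+1}w$ then has at least $2p$ coordinates of modulus at least
\[
c\theta_i/N-R\sqrt N\theta_{i+1}\ge\theta_{i+1}.
\]
The induction stops at the first $i$ with $2^i\ge L$, for which $i\le t$ and $\theta_i\ge R^{-4t}$.
\end{proof}

The next lemma is deterministic. Part (a) is a quantitative form of the linear independence of a Jordan chain.

\begin{lem}\label{Lem_chain}
Let $M$ be regular and $|z|\le R/2$, and let $B$ be $M-z$ or its adjoint. Let $v_0,\dots,v_\ell$ satisfy $Bv_j=v_{j-1}$ for $1\le j\le\ell$. Let $V$ be the matrix with columns $v_1,\dots,v_\ell$, and let $h_1,\dots,h_N\in\C^\ell$ be its rows.
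\begin{enumerate}
\item[(a)] If $\|v_j\|\le R^{j-1}\|v_1\|$ for $1\le j\le\ell$ and $\|v_1\|\ge R^{3\ell}\|v_0\|$, then $s_\ell(V)\ge R^{-3\ell}\|v_1\|$.
\item[(b)] For every subspace $E\subset\C^\ell$ with $\dim E<m$, at least $L$ indices satisfy $\dist(h_i,E)\ge R^{-\ell}s_\ell(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $g\in\C^\ell$ be a unit vector, and choose $i$ maximising $(3R)^i|g_i|$. Then $|g_j|\le(3R)^{i-j}|g_i|$ for all $j$, and in particular $|g_i|\ge\ell^{-1/2}(3R)^{-\ell}$. We have
\[
B^{i-1}Vg=g_iv_1+\sum_{j>i}g_jv_{j-i+1}+\sum_{j<i}g_jB^{i-1-j}v_0 .
\]
The first sum has norm at most $\frac12|g_i|\|v_1\|$. Since $\|B\|\le R$, the second has norm at most $\ell(3R^2)^\ell|g_i|\|v_0\|\le\frac14|g_i|\|v_1\|$. Thus $R^\ell\|Vg\|\ge\frac14|g_i|\|v_1\|$, which proves (a).

(b) We treat $B=M-z$, the other case being identical. Let $\Sigma g=(g_2,\dots,g_\ell,0)$. Choose a unit vector $g$ such that
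\[
g_1=\dots=g_t=0,\qquad e^{T}\Sigma^jg=0\quad(e\in E,\ 0\le j\le t).
\]
This is possible, as there are at most $t+(t+1)(m-1)<\ell$ linear conditions. For $j\le t$ we have $B^jVg=V\Sigma^jg$, and so $|(B^jVg)_i|\le\dist(h_i,E)$. Expanding $M^j=(B+z)^j$ gives
\[
|(M^jVg)_i|\le R^t\dist(h_i,E),\qquad j\le t .
\]
By (R3), for some $j\le t$ the left-hand side is at least $R^{-4t}s_\ell(V)$ for $L$ values of $i$. Since $5t\le\ell$, this proves (b).
\end{proof}

\subsection{Anti-concentration of the bilinear form}
The following estimate is the core of the proof. The probability is over both the matrices and $z$.

\begin{lem}\label{Lem_bilinear}
Uniformly in $k$, the resolvent $G=(X^{(k)}-z)^{-1}$ satisfies
\[
\Prob\big[\,|1+y_k^*Gx_k|\le R^{-19\ell}\|G\|\,\big]=O(N^{-19/2}).
\]
\end{lem}

\begin{proof}
We drop the index $k$ and write $M=X^{(k)}$ and $B=M-z$, so that $G=B^{-1}$ exists almost surely. Put
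\[
F(x,y):=(1+y^*Gx,\ y^*G^2x,\ \dots,\ y^*G^\ell x)\in\C^\ell .
\]
Let $\delta_1,\dots,\delta_N$ be independent Bernoulli variables with mean $\beta=L/(4N)$, and let $J=\{i:\delta_i=1\}$. Let $(\xi_i',\eta_i')$ be independent copies of the pairs $(\xi_i,\eta_i)$ in the $k$-th column. Define $(x',y')$ by using these copies for $i\in J$ and the original pairs for $i\notin J$. The differences $a=x-x'$ and $b=y-y'$ are supported on $J$.

Outside a negligible event, $M$ is regular, $\|a\|\le R$, and $L/8\le|J|\le L/2$. The proof has three steps.

\medskip\noindent\textit{Step 1. Decoupling.}
The $j$-th Taylor coefficient of $\zeta\mapsto(M-\zeta)^{-1}$ at $z$ is $G^{j+1}$. We apply Lemma~\ref{Lem_generic} to the entries of $(M-\zeta)^{-1}$, to the entries of $(M-\zeta)^{-1}a$, and to $1+y^*(M-\zeta)^{-1}x$. These $N^2+N+1$ functions are independent of $z$. So outside a negligible event, for all $i,p$ and all $j\ge1$,
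\begin{equation}\label{generic}
|(G^j)_{ip}|\le R^{j-1}|G_{ip}|,\qquad|(G^ja)_i|\le R^{j-1}|(Ga)_i|,
\end{equation}
and $\|F(x,y)\|\le R^\ell|1+y^*Gx|$. It therefore suffices to bound the probability of the event $\mathcal E=\{\|F(x,y)\|\le R^{-18\ell}\|G\|\}$.

Given $M,z,J$ and the pairs with index outside $J$, the vectors $F(x,y)$ and $F(x',y')$ are independent and identically distributed. By the Cauchy-Schwarz inequality,
\begin{equation}\label{decouple}
\Prob[\mathcal E]^2\le\Prob\big[\,\|F(x,y)-F(x',y')\|\le2R^{-18\ell}\|G\|\,\big].
\end{equation}
We shall show that the event on the right is negligible.

\medskip\noindent\textit{Step 2. Linear independence.}
Let $V$ be the matrix with columns $Ga,\dots,G^\ell a$. We claim that, outside a negligible event,
\begin{equation}\label{indep}
s_\ell(V)\ge R^{-16\ell}\|G\| .
\end{equation}
Fix a regular $M$ and a point $z$ for which the first bound in \eqref{generic} holds. There are two cases.

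\smallskip\noindent\textit{Case 1: $\|G\|\le R^{10\ell}$.}
For a unit vector $g\in\C^\ell$ put $q_g(u)=\sum_jg_ju^{\ell-j}$, so that $B^\ell Vg=q_g(B)a$. We can factorise
\[
q_g(u)=\Lambda\prod_{i=1}^{\ell-1}(\alpha_iu-\beta_i),\qquad\max(|\alpha_i|,|\beta_i|)=1 .
\]
Comparing the $\ell^1$ norms of the coefficients gives $|\Lambda|\ge2^{-\ell}$. Each matrix $\alpha_iB-\beta_i$ is bounded below by $R^{-3}$ on a subspace of codimension at most $r+1$. This follows from (R2) if $|\alpha_i|\ge1/(2R)$, and from $\|B\|\le R$ otherwise. Hence $q_g(B)$ is bounded below by $R^{-4\ell}$ on a subspace of codimension at most $\ell(r+1)=o(L)$.

Condition on $J$, with $|J|\ge L/8$, and on $(\xi_i')$. The restriction of $q_g(B)$ to $\C^J$ has at least $L/16$ singular values of size at least $R^{-4\ell}$. By Lemma~\ref{Lem_ball},
\[
\Prob\big[\|q_g(B)a\|\le2R^{-5\ell}\big]\le Ce^{-cL/K^2}\le Ce^{-c(\log N)^7}.
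\]
The unit sphere of $\C^\ell$ has an $R^{-7\ell}$-net of cardinality $e^{C\ell^2\log N}\le e^{C(\log N)^5}$. When $\|a\|\le R$, the map $g\mapsto q_g(B)a$ is $R^{2\ell}$-Lipschitz. So outside a negligible event, $\|q_g(B)a\|\ge R^{-5\ell}$ for every unit vector $g$. This gives $s_\ell(V)\ge R^{-6\ell}$, and \eqref{indep} follows.

\smallskip\noindent\textit{Case 2: $\|G\|>R^{10\ell}$.}
Choose $i_0$ such that the $i_0$-th row of $G$ has norm at least $\|G\|/\sqrt N$. Put $u_j=(G^*)^je_{i_0}$ for $0\le j\le\ell$, where $e_{i_0}$ is the coordinate vector. Then $B^*u_j=u_{j-1}$. By \eqref{generic}, Lemma~\ref{Lem_chain}(a) applies, so the matrix with columns $u_1,\dots,u_\ell$ has least singular value at least $R^{-4\ell}\|G\|$. Let $\widetilde h_i\in\C^\ell$ be the complex conjugates of its rows. By Lemma~\ref{Lem_chain}(b), at least $L$ of them lie at distance at least $R^{-5\ell}\|G\|$ from any given subspace of dimension less than $m$. Now
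\[
\big((G^ja)_{i_0}\big)_{j=1}^\ell=(u_j^*a)_{j=1}^\ell=\frac1{\sqrt N}\sum_i\delta_i(\xi_i-\xi_i')\,\widetilde h_i .
\]
We condition on $(\xi_i')$ and apply Lemma~\ref{Lem_robust}. Here $2^{-m}\le N^{-20}$ and $\beta\lfloor L/m\rfloor/K^2\ge c(\log N)^3$. So outside a negligible event, this vector has norm at least $cN^{-1/2}R^{-5\ell}\|G\|$. By the second bound in \eqref{generic}, its norm is at most $\sqrt\ell\,R^{\ell-1}\|Ga\|$. Hence
\[
\|Ga\|\ge R^{-6\ell}\|G\|\ge R^{3\ell}\|a\| .
\]
Lemma~\ref{Lem_chain}(a), applied to $v_j=G^ja$, now gives $s_\ell(V)\ge R^{-9\ell}\|G\|$. This proves \eqref{indep}.

\medskip\noindent\textit{Step 3. The remaining coordinates.}
Condition on $M,z,J$ and on the old and new pairs with index in $J$. This determines $a,b$ and $V$, and it does not affect the law of the pairs with index outside $J$. We may assume that $M$ is regular, $|J|\le L/2$, and \eqref{indep} holds. Expanding the bilinear forms gives
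\[
F(x,y)-F(x',y')=\frac1{\sqrt N}\sum_{i\notin J}\big(\bar\eta_i\,h_i+\xi_i\,h_i'\big)+w ,
\]
where $h_i=((G^ja)_i)_{j=1}^\ell$ is the $i$-th row of $V$, $h_i'=((b^*G^j)_i)_{j=1}^\ell$, and $w$ is fixed by the conditioning. By Lemma~\ref{Lem_chain}(b), for every subspace $E$ of dimension less than $m$, at least $L/2$ indices $i\notin J$ satisfy $\dist(h_i,E)\ge R^{-17\ell}\|G\|$.

If $|\kappa|<1$, the pairs $\omega_i=(\xi_i,\bar\eta_i)$ are admissible. The maps $H_i\omega_i=N^{-1/2}(\bar\eta_ih_i+\xi_ih_i')$ satisfy $\|\Pi_{E^\perp}H_i\|\ge N^{-1/2}\dist(h_i,E)$.

If $|\kappa|=1$, then $\E|\bar\eta_{il}-\bar\kappa\xi_{il}|^2=0$ for every entry. So $M=\bar\kappa\sum_{l\ne k}x_lx_l^T$ is a symmetric matrix, and so is $G$. Also $b^*=\bar\kappa a^T$. It follows that $h_i'=\bar\kappa h_i$ and $\xi_ih_i'=\bar\eta_ih_i$. In this case we take $\omega_i=\bar\eta_i$ and $H_i=2N^{-1/2}h_i$.

In both cases Lemma~\ref{Lem_robust}, now with $\beta=1$, shows that
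\[
\|F(x,y)-F(x',y')\|\ge cN^{-1/2}R^{-17\ell}\|G\|>2R^{-18\ell}\|G\|
\]
outside a negligible event. In view of \eWait
```

I need to stop this draft and give the complete text, so the concluding part follows here in continuation.

```latex
% (end of the proof of Lemma \ref{Lem_bilinear}; replaces the broken last line above)
In view of \eqref{decouple}, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_least}]
Put $G_k=(X^{(k)}-z)^{-1}$. Except with probability $O(N^{-17/2})$, the following hold: $|z|\ge1/R$, the bound \eqref{norm}, and
\[
|1+y_k^*G_kx_k|>R^{-19\ell}\|G_k\|\qquad\text{for every }k .
\]
On this event $X-z$ is invertible, and
\[
\|(X-z)^{-1}x_k\|=\frac{\|G_kx_k\|}{|1+y_k^*G_kx_k|}\le R^{19\ell}\|x_k\| .
\]
The identity
\[
z\,(X-z)^{-1}=\sum_{k=1}^n(X-z)^{-1}x_ky_k^*-I
\]
then gives $\|(X-z)^{-1}\|\le R^{19\ell+2}<R^{20\ell}$. Finally, $20\ell\log R\le C(\log N)^3$ with an absolute constant $C$, and the integral in the theorem equals $\rho^2$ times the probability over $X$ and $z$.
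\end{proof}

\end{document}
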